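# A short proof of the Collamore–Vidyashankar tail formula for Letac's recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collamore and Vidyashankar expressed the constant in the tail estimate $\mathbf P(V>u)\sim Cu^{-\xi}$, for the solution of $V\overset{d}{=}A\max(D,V)+B$, as an expectation over a regeneration cycle under an exponentially tilted measure. Their proof uses geometric ergodicity and nonlinear renewal theory. We give a short, complete proof whose only non-elementary input is Blackwell's renewal theorem. The formula comes from a telescoping sum, and positivity of $C$ follows by ending cycles with a coin toss. The proof needs no density for $A$ and no irreducibility.

## 1. Introduction

Let $Y=(A,B,D)$ be a random vector in $(0,\infty)\times\mathbb R^2$, and put
$$F(v)=F_Y(v)=A\max(D,v)+B .$$
Given independent copies $Y_n=(A_n,B_n,D_n)$ of $Y$, Letac's Model E [12] is the Markov chain $V_n=F_n(V_{n-1})$, where $F_n=F_{Y_n}$. We study the tail of its stationary law when $\mathbf EA^\xi=1$.

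### Previous results

Extending Kesten's work [11] on affine recursions, Goldie [9] proved that $u^\xi\mathbf P(V>u)$ has a limit $C$. He expressed $C$ as a mean with respect to the unknown law of $V$. Enriquez, Sabot and Zindy [7] found a probabilistic representation of the constant in an affine case.

The main theorem of Collamore and Vidyashankar [6, Theorem 2.1] gives the limit, the regeneration formula (3) below, and a positivity assertion. Its proof, in Sections 4–6 of [6], uses:

- geometric ergodicity of the chain and transience of the tilted chain;
- a change of measure that is switched off at a first passage time;
- the nonlinear renewal theorem, together with three further renewal theorems proved there;
- a last-exit decomposition, Lorden's inequality, and Iglehart's form of the Cramér–Lundberg constant.

Collamore and Mentemeier [5] extended the formula to nonnegative matrix recursions, again by nonlinear renewal theory. I know of no earlier proof of (3) that avoids this machinery.

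Buraczewski and Damek [2] gave a short proof that $C>0$ exactly when $V$ is unbounded above. The affine case is due to Guivarc'h and Le Page [10]. The argument of [2] uses the Kesten–Goldie theorem for an auxiliary perpetuity and Cramér's estimate for the maximum of a random walk. It does not give (3).

### What is new

The contribution is the proof, which rests on two observations.

1. Up to normalisation, Goldie's constant is the stationary mean of $(V_n^+)^\xi-(A_nV_{n-1}^+)^\xi$. Tilting turns this quantity into the increment of $(V_n^+/(A_1\cdots A_n))^\xi$, so its sum over a cycle telescopes. The contribution of the cycles that end cancels the initial term. What remains is (3).
2. This computation works for very general rules for ending a cycle. If a cycle ends with probability $1/2$ at each visit to a half-line $(-\infty,a]$, every path tending to $+\infty$ has a positive chance of never being cut. Positivity of $C$ follows without any further tail estimate.

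No result of [2], [6] or [9] is assumed. Step 1 below is Goldie's argument, written out in full. It is shortened by integrating over an interval, so that Blackwell's theorem applies directly. Step 2 is the classical cycle formula (see [13]), also proved in full.

## 2. Statement

We assume the following throughout.

**(H1′)** For some $\xi>0$, $\mathbf EA^\xi=1$ and $\mathbf E[A^\xi\log^+A]<\infty$. The law of $\log A$ is nonarithmetic, that is, not concentrated on $h\mathbb Z$ for any $h>0$.

**(H2)** $\mathbf E|B|^\xi<\infty$ and $\mathbf E(A|D|)^\xi<\infty$.

Hypothesis (H1) of [6] is stronger than (H1′), since it requires $A$ to have an absolutely continuous component. The third hypothesis of [6] matters only for positivity:

**(H3)** $\mathbf P(A>1,B>0)>0$ or $\mathbf P(A>1,B\ge0,D>0)>0$.

Put $m=\mathbf E[A^\xi\log A]$, which is $\lambda'(\xi)$ in [6]. Jensen's inequality gives $m>0$, and $\mathbf EA^s<1$ for $0<s<\xi$. Let $\Pi_n=A_1\cdots A_n$ and $\Pi_0=1$.

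The chain has transition kernel $P(v,\cdot)=\mathbf P(F(v)\in\cdot)$ and a unique stationary law $\pi$ (see the Lemma below). The variable $V$ has law $\pi$ and is independent of $Y,Y_1,Y_2,\dots$

**Cycles.** Let $q(v,y)\in[0,1]$ be a Borel function, and let $U_1,U_2,\dots$ be independent uniform variables on $(0,1)$. Define
$$\tau=\inf\{n\ge1:U_n\le q(V_{n-1},Y_n)\},\qquad \beta=\mathbf E\,q(V,Y),$$
$$\nu(\cdot)=\beta^{-1}\,\mathbf E[q(V,Y);\,F(V)\in\cdot\,].$$
We call $q$ a *cutting rule* if $\beta>0$ and $\int(v^+)^\xi\,\nu(dv)<\infty$. The second condition is automatic if $q(v,y)=0$ for all $v$ greater than some $a$, because $F$ is nondecreasing and $\mathbf E|F(a)|^\xi<\infty$.

The regeneration times of [6] are of this form. They come from a minorization
$$P(v,\cdot)\ge\delta\,\mathbf 1_{\mathcal C}(v)\,\nu_0(\cdot),\tag{M}$$
where $\delta>0$, $\nu_0$ is a probability measure, and $\mathcal C$ is bounded with $\pi(\mathcal C)>0$. Take
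$$q(v,y)=\delta\,\mathbf 1_{\mathcal C}(v)\,\frac{d\nu_0}{dP(v,\cdot)}\big(F_y(v)\big),$$
using a jointly measurable version of the density bounded by $1/\delta$. Then
$$\mathbf E[q(v,Y);\,F(v)\in\cdot\,]=\delta\,\mathbf 1_{\mathcal C}(v)\,\nu_0(\cdot).$$
Thus each visit to $\mathcal C$ is followed, with probability $\delta$, by a cut and a fresh start from $\nu_0$. So $\tau$ is the regeneration time of the split chain, and $\nu=\nu_0$.

Return times to a bounded set $\mathcal C$ with $\pi(\mathcal C)>0$, as used in [4, 5], are also covered: take $q(v,y)=\mathbf 1_{\mathcal C}(F_y(v))$.

**Tilting.** Under $\mathbf P_\nu$, the variable $V_0$ has law $\nu$, and $V_0$, $(Y_n)$, $(U_n)$ are independent. The measure $\widetilde{\mathbf P}_\nu$, written $\mathbf P_\xi$ in [6], differs only in that the law of each $Y_n$ is weighted by $A_n^\xi$. If $G\ge0$ is a function of $V_0$ and $(Y_k,U_k)_{k\le n}$, then
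$$\mathbf E_\nu G=\widetilde{\mathbf E}_\nu\big[G/\Pi_n^\xi\big].\tag{1}$$
We omit the subscript $\nu$ when $V_0$ plays no role.

**The perpetuity and conjugate sequences** of [6] are
$$Z_n^{(p)}=V_0+\sum_{k=1}^n\frac{B_k}{\Pi_k},\qquad Z_n^{(c)}=\min\big(Z_n^{(p)},M_n\big),\tag{2}$$
where $M_0=0$ and $M_n=\min\big(M_{n-1},\,Z^{(p)}_{n-1}-D_n/\Pi_{n-1}\big)$.

**Theorem.** *Assume* (H1′) *and* (H2).

**(a)** *The limit $C=\lim_{u\to\infty}u^\xi\,\mathbf P(V>u)$ exists and is finite.*

**(b)** *Take any cutting rule, for instance the one given by any minorization* (M). *Then $\mathbf E_\nu\tau<\infty$, the sequences* (2) *have finite limits $Z^{(p)},Z^{(c)}$ almost surely under $\widetilde{\mathbf P}_\nu$, and*
$$C=\frac1{\xi m\,\mathbf E_\nu\tau}\;\widetilde{\mathbf E}_\nu\Big[\big(Z^{(p)}-Z^{(c)}\big)^\xi\,\mathbf 1_{\{\tau=\infty\}}\Big].\tag{3}$$

**(c)** *$C>0$ if and only if $V$ is unbounded above. Under* (H3), *this holds unless $V$ is bounded above by a negative constant.*

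Parts (a) and (b) are the limit and the formula of [6, Theorem 2.1], under weaker hypotheses. Part (c) gives its positivity assertion in every case where that assertion is true. The exception in (c) is missing from [6] and cannot be removed; the insufficiency of (H3) was first noticed in [2]. Section 4 gives an example. It also shows that the hypotheses of [6] do not guarantee a minorization (M), whereas cutting rules always exist.

## 3. Proof

We use one classical result.

**Blackwell's theorem** ([1]; [8, Sections VI.10 and XI.9]). *Let $(S_n)_{n\ge0}$ be a random walk on $\mathbb R$ started at $0$, with integrable nonarithmetic steps of mean $\mu>0$. For each $h>0$, the function $z\mapsto\sum_{n\ge0}\mathbf P(z<S_n\le z+h)$ is bounded on $\mathbb R$ and tends to $h/\mu$ as $z\to+\infty$.*

### Elementary facts

Put
$$R=A|D|+|B|,\qquad \phi(v)=(v^+)^\xi,\qquad \Delta=\phi(F(V))-A^\xi\phi(V),$$
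and define $R_n$ in the same way from $Y_n$. Then $\mathbf E(A+R)^\xi<\infty$, and
$$|F(v)-F(w)|\le A|v-w|,\qquad |F(v)-Av^+|\le R.\tag{4}$$

**Lemma.**

(i) *Under $\mathbf P$, $\Pi_n\to0$ a.s. The chain has a unique stationary law, and $\mathbf E|V|^s<\infty$ for $0<s<\xi$.*

(ii) $\mathbf E|\Delta|<\infty$.

(iii) *Under $\widetilde{\mathbf P}_\nu$, almost surely, $\Pi_n\to\infty$, the sum $T=\sum_{n\ge1}R_n/\Pi_n$ is finite, the sequences* (2) *have finite limits, and*
$$V_n^+/\Pi_n\longrightarrow Z:=Z^{(p)}-Z^{(c)}\ge V_0-T .$$

*Proof.* (i) Let $0<s<\xi$. Since $\sum_n\mathbf E\Pi_n^s<\infty$, we have $\Pi_n\to0$ a.s. We now follow Letac [12]. By (4), the backward iterate $F_1\circ\dots\circ F_n(0)$ differs from its predecessor by at most $\Pi_{n-1}R_n$. The $s$-th moment of this bound, $(\mathbf EA^s)^{n-1}\mathbf ER^s$, decays geometrically. So the iterates converge a.s. and in $L^s$.

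The law of the limit is stationary because $F$ is continuous. Starting from $v$ instead of $0$ changes the $n$-th iterate by at most $\Pi_n|v|\to0$. Forward and backward iterates have the same law, so the stationary law is unique.

(ii) By (4), $|F(V)^+-AV^+|\le R$. If $\xi\le1$, this gives $|\Delta|\le R^\xi$. If $\xi>1$, the mean value theorem gives
$$|\Delta|\le\xi R\,(AV^++R)^{\xi-1}\le\xi\,(A+R)^\xi(1+V^+)^{\xi-1},$$
which is integrable by independence and (i).

(iii) Since $\widetilde{\mathbf E}\log A_1=m>0$, we have $\Pi_n\to\infty$. With $s=\min(1,\xi/2)$,
$$\widetilde{\mathbf E}\,T^s\le\sum_{n\ge1}(\mathbf EA^{\xi-s})^{n-1}\,\mathbf E[A^{\xi-s}R^s]<\infty .$$
So $T<\infty$, and $Z_n^{(p)}$ converges to a limit $Z^{(p)}\ge V_0-T$. The sequence $M_n$ is nonincreasing and bounded below by $-|V_0|-T$. Hence $Z_n^{(c)}$ has a finite limit $Z^{(c)}\le0$.

Dividing the recursion by $\Pi_n$ gives
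$$\frac{V_n}{\Pi_n}=\max\Big(\frac{D_n}{\Pi_{n-1}},\frac{V_{n-1}}{\Pi_{n-1}}\Big)+\frac{B_n}{\Pi_n}.$$
By induction, $V_n/\Pi_n=Z_n^{(p)}-M_n$. Taking positive parts gives $V_n^+/\Pi_n=Z_n^{(p)}-Z_n^{(c)}$. ∎

### Step 1. The limit exists and equals $\mathbf E\Delta/(\xi m)$

Put $X=\phi(V)$ and $L_n=\Pi_n^\xi$. For $x>0$ let
$$g(x)=\mathbf P\big(\phi(F(V))>x\big)-\mathbf P(A^\xi X>x).$$
Write $g(x)$ as the mean of a difference of two indicators and integrate in $x$. This gives
$$\int_0^\infty|g|\le\mathbf E|\Delta|<\infty,\qquad \int_0^\infty g=\mathbf E\Delta .$$
By stationarity, $\mathbf E\,g(x/L_n)=\mathbf P(L_nX>x)-\mathbf P(L_{n+1}X>x)$. Since $L_n\to0$ a.s.,
$$\mathbf P(X>x)=\sum_{n\ge0}\mathbf E\,g(x/L_n).$$

Fix $r>1$. Integrate over $t<x\le rt$ and substitute $x=yL_n$ to get
$$\int_t^{rt}\mathbf P(X>x)\,dx=\int_0^\infty g(y)\,H(t/y)\,dy,\tag{5}$$
where
$$H(w)=\sum_{n\ge0}\mathbf E[L_n;\,w<L_n\le rw]=\sum_{n\ge0}\widetilde{\mathbf P}(w<L_n\le rw).$$
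Under $\widetilde{\mathbf P}$, the walk $\log L_n$ has integrable nonarithmetic steps of mean $\xi m$. By Blackwell's theorem, $H$ is bounded and $H(w)\to(\log r)/(\xi m)$ as $w\to\infty$.

Boundedness of $H$ and integrability of $g$ justify the use of Fubini's theorem in (5). By dominated convergence, both sides of (5) tend to $C\log r$ as $t\to\infty$, where
$$C:=\frac{\mathbf E\Delta}{\xi m}.\tag{6}$$
The left side of (5) lies between $(r-1)t\,\mathbf P(X>rt)$ and $(r-1)t\,\mathbf P(X>t)$. Therefore
$$\frac{C\log r}{r-1}\le\liminf_{t\to\infty}t\,\mathbf P(X>t)\le\limsup_{t\to\infty}t\,\mathbf P(X>t)\le\frac{Cr\log r}{r-1}.$$
Let $r\downarrow1$ and put $t=u^\xi$. This proves (a).

### Step 2. The cycle formula

We claim that, for every cutting rule,
$$\pi=\beta\sum_{n\ge0}\mathbf P_\nu(V_n\in\cdot\,,\ \tau>n),\qquad \mathbf E_\nu\tau=1/\beta,\qquad \mathbf P_\nu(V_\tau\in\cdot)=\nu.\tag{7}$$

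Let $K(v,\cdot)=\mathbf E[1-q(v,Y);\,F(v)\in\cdot\,]$ be the kernel of the chain killed at time $\tau$. The sum in (7) is $\sigma=\sum_{n\ge0}\nu K^n$. By the definition of $\nu$,
$$\pi-\pi K=\pi(P-K)=\beta\nu .$$
Hence $\beta\sum_{j<n}\nu K^j=\pi-\pi K^n\le\pi$, so $\rho=\pi-\beta\sigma$ is a finite nonnegative measure.

Since $\sigma-\sigma K=\nu$, we have $\rho=\rho K\le\rho P$. The measures $\rho$ and $\rho P$ have the same mass, so $\rho=\rho P$. Uniqueness of $\pi$ gives $\rho=c\pi$ for some $c\ge0$. Then $0=\rho-\rho K=c\beta\nu$, so $c=0$.

This proves the first identity in (7). Taking total masses gives the second. Finally, the law of $V_\tau$ is $\sigma(P-K)=\beta^{-1}\pi(P-K)=\nu$.

### Step 3. Telescoping over a cycle

Put $W_n=\phi(V_n)/\Pi_n^\xi$ and $\Delta_n=\phi(V_n)-A_n^\xi\phi(V_{n-1})$. The key identity is
$$\Delta_n/\Pi_n^\xi=W_n-W_{n-1}.$$
By part (iii) of the Lemma, $W_n\to W_\infty:=Z^\xi$ a.s. under $\widetilde{\mathbf P}_\nu$. So $W_\tau$ is defined even when $\tau=\infty$.

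The vector $Y_n$ is independent of the pair $(V_{n-1},\mathbf 1_{\{\tau\ge n\}})$. Thus (7), followed by (1), gives
$$\frac{\mathbf E\Delta}{\beta}=\sum_{n\ge1}\mathbf E_\nu[\Delta_n;\,\tau\ge n]=\widetilde{\mathbf E}_\nu\sum_{n=1}^{\tau}(W_n-W_{n-1})=\widetilde{\mathbf E}_\nu[W_\tau-W_0].\tag{8}$$
The interchanges are valid because the same computation with absolute values gives
$$\widetilde{\mathbf E}_\nu\sum_{n=1}^\tau|W_n-W_{n-1}|=\frac{\mathbf E|\Delta|}{\beta}<\infty .$$
Using (1) and (7) once more,
$$\widetilde{\mathbf E}_\nu[W_\tau;\,\tau<\infty]=\sum_{n\ge1}\mathbf E_\nu[\phi(V_n);\,\tau=n]=\int\phi\,d\nu=\widetilde{\mathbf E}_\nu W_0<\infty .$$
These two terms cancel in (8), leaving
$$\mathbf E\Delta=\beta\,\widetilde{\mathbf E}_\nu[Z^\xi;\,\tau=\infty].$$
Together with (6) and $\beta=1/\mathbf E_\nu\tau$, this is (3). Part (b) is proved.

### Step 4. Positivity

If $V$ is bounded above, then $C=0$. Suppose that it is not. Choose $c$ with $\widetilde{\mathbf P}(T\le c)>0$. Since $\mathbf P(F(V)>c)=\mathbf P(V>c)>0$, we can choose $a$ with $\mathbf P(V\le a,\,F(V)>c)>0$.

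The constant $C$ does not depend on the cutting rule, so we may use
$$q(v,y)=\tfrac12\,\mathbf 1_{\{v\le a\}}.$$
Then $\nu((c,\infty))>0$. By independence, the event $\Gamma=\{V_0>c\ge T\}$ has positive $\widetilde{\mathbf P}_\nu$-probability.

On $\Gamma$, part (iii) of the Lemma gives $Z>0$ and hence $V_n\to+\infty$. So $N=\#\{n\ge0:V_n\le a\}$ is finite on $\Gamma$. Given $V_0$ and all the $Y_n$, the event $\{\tau=\infty\}$ has probability $2^{-N}$. By (3),
$$C\ge\frac{\beta}{\xi m}\,\widetilde{\mathbf E}_\nu\big[Z^\xi\,2^{-N};\,\Gamma\big]>0 .$$

Finally, assume (H3), and suppose that $b=\operatorname{ess\,sup}V$ lies in $[0,\infty)$. By stationarity and independence, for $\pi$-almost every $v$ we have $F(v)\le b$ a.s. Letting such points $v$ tend to $b$ gives $F(b)\le b$ a.s.

But on the first event in (H3), $F(b)\ge Ab+B>b$. On the second, $F(b)\ge A\max(D,b)>b$. This is a contradiction, so either $b=\infty$ or $b<0$. Part (c) is proved. ∎

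## 4. Two remarks on the original statement

This section is not used in the proof. Both examples satisfy (H1)–(H3) of [6].

**The exception in (c) is necessary** (compare [2]). Let $\log A$ be normal with negative mean, and let $B=A-2$ and $D=-2$. Hypothesis (H3) holds because $\mathbf P(A>2)>0$. For $v\le-2$ we have $F(v)=-A-2\le-2$. So $V$ has the law of $-A-2$, and $C=0$.

The exception cannot occur if $\mathbf P(AD+B\ge0)>0$, because $F(v)\ge AD+B$. This covers the second alternative in (H3). It also covers the ruin model ($AD+B=0$) and the ARCH and GARCH models ($D=0$, $B>0$) treated in [6].

**A minorization (M) need not exist,** although this is asserted in Lemma 5.1(iii) of the arXiv version of [6]. Let $A$ be uniform on a compact nowhere dense set $J\subset(0,\infty)$ of positive Lebesgue measure, chosen so that $\mathbf E\log A<0<\mathbf P(A>1)$. Let $B=1$ and $D=0$. Then $V\ge1$, and $V\overset{d}{=}AV+1$ has a density.

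Suppose that (M) holds. We may assume $\mathcal C\subset[1,\infty)$. Since $\pi(\mathcal C)>0$, the set $\mathcal C$ has positive Lebesgue measure. For each $v\in\mathcal C$, the law $P(v,\cdot)$ is uniform on the compact set $1+vJ$. So the support $S$ of $\nu_0$ has positive Lebesgue measure and lies in $1+vJ$. Hence
$$\{\log(s-1)-\log v:\ s\in S,\ v\in\mathcal C\}\subset\log J .$$
By Steinhaus's theorem [14], the difference set of two sets of positive measure contains an interval. This contradicts the choice of $J$.

The formula of [6] must therefore be read as a statement about any minorization that exists, and part (b) proves it for all of them. When none exists, parts (a) and (c) still hold, and so does (3) with, for example, a return time.
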